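\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{The primitive element theorem for division rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{division rings, primitive elements, cyclic vectors, left algebraicity, Kurosh's problem, Shirshov's theorem}
\subjclass[2020]{16K40, 16K20, 12E15, 16R20}

\begin{document}

\begin{abstract}
Let $K\subseteq D$ be division rings such that $D$ has finite left dimension $n$ over $K$. We prove that if $D$ is infinite-dimensional over its center, then $D$ has a left $K$-basis of the form $1,x,\ldots,x^{n-1}$. If $D$ is finite-dimensional over its center, then under a separability condition, automatic in characteristic zero, we determine when such a basis exists and when $D$ is generated by $K$ and one element. This removes the Galois hypothesis from Nagahara's primitive element theorem. We also prove that a division ring that is left algebraic of bounded degree $d$ over a division subring has either left dimension at most $d$ over that subring or dimension at most $d^2$ over its center. The proofs rest on a cyclic vector theorem for bimodules. We extend the results to arbitrary rings, with applications to Kurosh's problem over a noncommutative base, and we end with some open problems.
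\end{abstract}
\maketitle

\section{Introduction}

A finite separable extension of fields is generated by one element. Noncommutative versions of this theorem go back to Albert \cite{A}, who showed that a separable algebra over an infinite field has two generators. Kasch \cite{Kas} took up the question for division rings that need not be \emph{centrally finite}, that is, finite-dimensional over their centers. He considered finite Galois extensions $K\subseteq D$, in which $K$ is the fixed ring of a group of automorphisms of $D$. This case was completed in the work of Nagahara and Tominaga.

\begin{thm}[Nagahara, see \cite{TN}]\label{thm: N}
Let $D$ be a division ring that is a finite Galois extension of $K$. Then $D$ is generated by $K$ and one element if and only if $D$ is commutative or $K$ is not central in $D$.
\end{thm}

The results we know outside the Galois case carry other strong hypotheses. One may assume that $D$ is centrally finite and $K$ contains its center \cite{HR}, or that there are only finitely many intermediate division rings \cite[Theorem I.4]{She}. A general finite extension is much wilder. Cohn \cite{C1} and Schofield \cite{Sch} showed that its left and right dimensions can differ, so there is no finite Galois closure to fall back on. As far as we know, it has remained open whether such an extension has a primitive element.

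There is also a stronger question. The powers of a primitive element of a field extension form a basis, whereas a generator of $D$ over $K$ need not have this property, because it does not commute with $K$. We answer both questions. All rings have an identity element, which is shared by their subrings.

\begin{defn}
Let $K$ be a division subring of a ring $R$. We write $[R:K]$ for the dimension of $R$ as a left $K$-vector space, and $K\langle x_1,\ldots,x_r\rangle$ for the subring generated by $K$ and $x_1,\ldots,x_r$. The \emph{left degree} $\deg_K x$ of $x\in R$ is the left dimension of $\sum_{i\ge 0}Kx^i$. We say that $R$ is \emph{left algebraic of bounded degree $d$} over $K$ if $\deg_Kx\le d$ for all $x\in R$.
\end{defn}

\begin{thm}\label{thm: main}
Let $K\subseteq D$ be division rings with centers $F$ and $Z$ respectively, and suppose that $n=[D:K]$ is finite.
\begin{enumerate}[\rm (a)]
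\item If $D$ is centrally infinite, then $D=K\oplus Kx\oplus\cdots\oplus Kx^{n-1}$ for some $x\in D$.
\item Suppose that $[D:Z]=m^2$ is finite and that the field $FZ$ is separable over $F$. Then
\[
\max_{x\in D}\,\deg_Kx=\min\{\,n,\ m\,[FZ:F]\,\}.
\]
Moreover, $D=K\langle x\rangle$ for some $x\in D$, unless $K\subseteq Z\ne D$.
\end{enumerate}
\end{thm}

The exception in (b) is necessary, since $K\langle x\rangle$ is commutative when $K$ is central. The separability hypothesis cannot be omitted even for fields. It holds in characteristic zero. It also holds for Galois extensions, where the automorphisms act on $Z$ through a finite group whose fixed field lies in $F$. Thus Theorem \ref{thm: main} contains Theorem \ref{thm: N}. Part (a) needs no separability, and it allows a finite center.

For fields, the primitive element theorem shows that a separable extension of bounded degree is finite. The noncommutative counterpart is the theorem of Jacobson \cite{J2} and Kaplansky \cite{Kap}: a division ring that is algebraic of bounded degree $d$ over its center $Z$ has $[D:Z]\le d^2$. Bell, Drensky and Sharifi \cite{BDS} reached the same conclusion when $D$ is left algebraic of bounded degree $d$ over any subfield. Bien, Hai and Trang \cite{BHT} showed that it is enough to bound the left degrees on a noncentral normal subgroup of $D^*$. Left algebraicity over division subrings is studied in \cite{BR,HTB}, but these theorems on bounded degree require the subring to be commutative. We remove this requirement.

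\begin{thm}\label{thm: kap}
Let $K$ be a division subring of a division ring $D$ with center $Z$. If $x\in D$ and $n$ is a natural number with $n\le [D:K]$ and $n\le\deg_Zx$, then some conjugate of $x$ has left degree at least $n$ over $K$. Consequently, if $D$ is left algebraic of bounded degree $d$ over $K$, then
\[
[D:K]\le d\qquad\text{or}\qquad [D:Z]\le d^2.
\]
\end{thm}

Both bounds are sharp: take a centrally infinite extension of dimension $d$ for the first, and $K=Z$ for the second. If $K$ is commutative, the first alternative embeds $D$ in $M_d(K)$ and so implies the second. This recovers the theorem of \cite{BDS}.

Our last theorem allows zero divisors. Kurosh asked whether a finitely generated algebraic algebra over a field is finite-dimensional. The answer is negative by Golod \cite{G}, and counterexamples that are division rings have recently been announced \cite{O,Kh}. Over a centrally infinite base, part (b) below gives a positive answer.

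\begin{thm}\label{thm: rings}
Let $K$ be a division subring of a ring $R$.
\begin{enumerate}[\rm (a)]
\item If $K$ is centrally infinite, then $\sup_{x\in R}\deg_Kx=[R:K]$. In particular, if $[R:K]=n$ is finite, then $R$ has a left $K$-basis $1,x,\ldots,x^{n-1}$.
\item If $K$ is centrally infinite and $[K\langle x\rangle:K]<\infty$ for all $x\in R$, then $[K\langle x_1,\ldots,x_r\rangle:K]<\infty$ for all $x_1,\ldots,x_r\in R$.
\item If $K$ is arbitrary and $R$ is left algebraic of bounded degree over $K$, then the left $K$-span of every finitely generated subring of $R$ is finite-dimensional.
\end{enumerate}
For every centrally finite $K$, the assertions in {\rm (a)} and {\rm (b)} fail for suitable $R$.
\end{thm}

Our starting point is an idea from \cite{BDS}. For a unit $y$, a left relation satisfied by $yxy^{-1}$ is the same thing as a linear relation among $y,yx,yx^2,\ldots$. In \cite{BDS} this is used to shorten a power occurring in the middle of a word, and again to turn a cyclic vector $y$ for right multiplication by $x$ into an element of large left degree. When $K$ is noncommutative, the obstruction to a cyclic vector is a polynomial with coefficients in the center of $K$ that has a large kernel. We show that this kernel is small whenever $x$ has large degree over the center of $D$. Part (c) of Theorem \ref{thm: rings} also uses the strengthening of Shirshov's theorem proved in \cite{BDS}.

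Two other earlier ideas should be credited. The principle that a matrix over a division ring with no algebraic part has a cyclic vector is classical, see \cite{C2}. Cyclic bimodules are used to produce generators, and to prove local finiteness, in the Galois theory of \cite{TN}.

\section{Cyclic vectors in bimodules}

This section collects what we need about modules over a polynomial ring and leads to Theorem \ref{thm: cyclic}, on which the rest of the paper depends.

Let $K$ be a division ring with center $F$ and let $S=K[X]$, where $X$ is a central indeterminate. Unless we say otherwise, $\dim$ means left dimension over $K$. One-sided ideals of $S$ are principal, and every nonzero two-sided ideal is generated by a monic polynomial in $F[X]$. If $v$ lies in a left $S$-module, then $\dim Sv\ge n$ exactly when $v,Xv,\ldots,X^{n-1}v$ are linearly independent. A polynomial $c\in F[X]$ acts on any $S$-module $M$ as an endomorphism, whose kernel we denote by $\ker_Mc$.

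We use the following standard normal form.

\begin{thm}[{see \cite[Chapter 3]{J1} or \cite[\S1.4]{C3}}]\label{thm: normal}
Every nonzero finite-dimensional $S$-module is isomorphic to $S/Sf_1\oplus\cdots\oplus S/Sf_r$, where the $f_i$ are monic and nonconstant, and for each $i<r$ there is a two-sided ideal $I_i$ with $Sf_{i+1}\subseteq I_i\subseteq Sf_i$.
\end{thm}

\begin{lem}\label{lem: criterion}
Let $M$ be a finite-dimensional $S$-module.
\begin{enumerate}[\rm (a)]
\item There are $v\in M$ and a monic $c\in F[X]$ such that $\dim Sv=\deg c+\dim cM$.
\item Let $\delta>0$ and suppose that $\delta\dim\ker_Mc\le \deg c\cdot\dim M$ for every monic $c\in F[X]$. Then $\dim Sv\ge\min\{\dim M,\delta\}$ for some $v\in M$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $M$ is cyclic, take $c=1$. Otherwise $r\ge2$ in Theorem \ref{thm: normal}. Let $c$ be the monic generator of $I_{r-1}$ and let $v$ generate the last summand. Since $c$ is central, it annihilates the first $r-1$ summands. Hence $cM\cong Sc/Sf_r$, which has dimension $\deg f_r-\deg c$.

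(b) Take $v$ and $c$ as in (a) and put $s=\deg c$. If $s\ge\delta$, we are done. Otherwise
\[
\dim Sv\ \ge\ \frac{s}{\delta}\,\delta+\Bigl(1-\frac{s}{\delta}\Bigr)\dim M\ \ge\ \min\{\dim M,\delta\}.\qedhere
\]
\end{proof}

Now let $D$ be a second division ring, with center $Z$, and fix $x\in D$. We regard every $K$-$D$-bimodule as an $S$-module by setting $X\cdot v=vx$. No relation between $F$ and $Z$ is assumed.

\begin{lem}\label{lem: vdm}
Let $n$ be a natural number with $n\le\deg_Zx$. Then there are $a_1,\ldots,a_n\in D$ such that the matrix
\[
P=(x^ja_i)_{1\le i\le n,\ 0\le j<n}
\]
is invertible.
\end{lem}

\begin{proof}
It suffices to show that the rows $(a,xa,\ldots,x^{n-1}a)$, with $a\in D$, span $D^n$ as a left $D$-vector space. If they do not, there are $u_0,\ldots,u_{n-1}\in D$, not all zero, with $\sum_jx^jau_j=0$ for all $a\in D$. The ring $D\otimes_ZD^{\rm op}$ is simple, so it acts faithfully on $D$. Hence $\sum_jx^j\otimes u_j=0$. This is impossible, because $1,x,\ldots,x^{n-1}$ are linearly independent over $Z$.
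\end{proof}

\begin{lem}\label{lem: kernel}
Let $M$ be a $K$-$D$-bimodule with $\dim M<\infty$, and let $n$ be a natural number with $n\le\deg_Zx$. Then every monic $c\in F[X]$ satisfies
\[
n\dim\ker_Mc\ \le\ \deg c\cdot\dim M.
\]
\end{lem}

\begin{proof}
Write $c=\sum_{l=0}^sc_lX^l$ with $c_s=1$, and put $W=\ker_Mc$. We may assume that $s\ge1$. Choose $a_1,\ldots,a_n$ as in Lemma \ref{lem: vdm}. For $w=(w_1,\ldots,w_n)\in W^n$ and $j\ge0$, set
\[
\phi_j(w)=\sum_{i=1}^nw_ix^ja_i\in M.
\]
Each $\phi_j$ is left $K$-linear. Since $\sum_lc_lw_ix^l=0$ for every $i$, we have $\sum_lc_l\phi_{j+l}(w)=0$ for every $j$. Therefore, if $\phi_0,\ldots,\phi_{s-1}$ vanish at $w$, then all the $\phi_j$ do. In that case $wP=0$, and so $w=0$. Thus $(\phi_0,\ldots,\phi_{s-1})$ embeds $W^n$ in $M^s$.
\end{proof}

These lemmas yield a cyclic vector theorem in which $M$ may be infinite-dimensional.

\begin{thm}\label{thm: cyclic}
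Let $M$ be a $K$-$D$-bimodule, and let $n$ be a natural number with $n\le\dim M$ and $n\le\deg_Zx$. Then there is $v\in M$ such that $v,vx,\ldots,vx^{n-1}$ are left linearly independent over $K$.
\end{thm}

\begin{proof}
Suppose that every cyclic $S$-submodule of $M$ has dimension less than $n$. We first show that $M$ is finite-dimensional. Take $P$ as in Lemma \ref{lem: vdm} and write $P^{-1}=(b_{si})$, so that
\[
\sum_{i=1}^nb_{si}x^ja_i=\delta_{sj}\qquad(0\le s,j<n).
\]
Let $M_0$ be a finite-dimensional $K$-subspace of $M$, and let $M'$ be the $S$-submodule generated by all the subspaces $M_0b_{si}$. It is a finite sum of cyclic modules, so it is finite-dimensional. By Lemma \ref{lem: criterion}(a) there is a monic $c=\sum_jc_jX^j\in F[X]$, of degree $s<n$, with $\dim cM'<n$. For $v\in M_0$ we have
\[
\sum_{i=1}^n\bigl(c\cdot(vb_{si})\bigr)a_i=\sum_{j=0}^sc_jv\sum_{i=1}^nb_{si}x^ja_i=v.
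\]
Hence $M_0\subseteq\sum_i(cM')a_i$ and $\dim M_0<n^2$. As $M_0$ was arbitrary, $\dim M<n^2$.

By Lemma \ref{lem: kernel} we can now apply Lemma \ref{lem: criterion}(b) with $\delta=n$. It gives a cyclic submodule of dimension at least $n$, a contradiction.
\end{proof}

For rings with zero divisors we shall need some freedom in the choice of a cyclic vector. Call a finite-dimensional $S$-module \emph{$e$-regular} if every monic $c\in F[X]$ of degree at most $e$ acts injectively on it, and hence bijectively. This property passes to submodules, quotients and extensions. The next lemma is modeled on Gasch\"utz's lemma on lifting generators of finite groups.

\begin{lem}\label{lem: lift}
Let $M$ be an $e$-regular $S$-module with $\dim M\le e$. If $N$ is a submodule and $M=Sy+N$, then $M=S(y+z)$ for some $z\in N$.
\end{lem}

\begin{proof}
We use induction on $\dim N$, the case $N=0$ being clear. Let $T$ be a simple submodule of $N$. Applying the inductive hypothesis to $M/T$ and changing $y$ by an element of $N$, we may assume that $M=Sy+T$. Let $f$ be the monic generator of the annihilator of $y$, so that $\deg f\le e$.

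If $fT=0$, then the annihilator of $T$ is a two-sided ideal containing $f$. Its monic generator lies in $F[X]$ and has degree at most $e$, contrary to $e$-regularity. So there is $z\in T$ with $fz\ne0$. Then $f(y+z)=fz$ generates $T$. Hence $S(y+z)$ contains $T$, and therefore also $y$.
\end{proof}

\section{Proof of Theorems \ref{thm: main} and \ref{thm: kap}}

We treat Theorem \ref{thm: kap} first, and deduce the centrally infinite case of Theorem \ref{thm: main} from it. The centrally finite case needs a more careful choice of $x$. Throughout, the passage from cyclic vectors to elements is the one used in \cite{BDS}. If $R\supseteq K$ is a ring on which $X$ acts as right multiplication by $x\in R$, and if $y$ is a unit of $R$, then $(Sy)y^{-1}=\sum_iK(yxy^{-1})^i$. Thus
\begin{equation}\label{eq: conj}
\dim Sy=\deg_K(yxy^{-1}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: kap}]
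The first assertion follows from \eqref{eq: conj} and Theorem \ref{thm: cyclic}, applied to $M=D$. For the second, suppose that $[D:K]>d$. The first assertion, with $n=d+1$, shows that every element of $D$ has degree at most $d$ over $Z$. Hence $[D:Z]\le d^2$ by the theorem of Jacobson and Kaplansky.
\end{proof}

Since only conjugates of $x$ were used, we also obtain the following.

\begin{cor}
Let $K$ be a division subring of $D$ and let $N$ be a noncentral normal subgroup of $D^*$. If $\deg_Kx\le d$ for all $x\in N$, then $[D:K]\le d$ or $[D:Z]\le d^2$.
\end{cor}

\begin{proof}
If $[D:K]>d$, then $\deg_Zx\le d$ for all $x\in N$ by Theorem \ref{thm: kap}. Now apply the theorem of \cite{BHT} quoted in the introduction to the subfield $Z$.
\end{proof}

For the next two statements we assume the hypotheses of Theorem \ref{thm: main}(b). The ring $L=FZ$ is a commutative domain of finite dimension over $Z$, so it is a field, and it centralizes $K$. Since $K$ satisfies a polynomial identity, it is centrally finite \cite{Kap}. Hence $[D:F]$ and $[L:F]$ are finite. Put $\delta=m[L:F]$.

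Let $E$ be a maximal subfield of $D$ that is separable over $Z$, so that $[E:Z]=m$ (see \cite[\S15]{L}). Set
\[
B=L\otimes_ZE\ \subseteq\ Q=L\otimes_ZD^{\rm op}.
\]
Then $Q$ is a finite-dimensional simple $F$-algebra. It acts on $D$ by the left $K$-linear maps $(l\otimes a)v=lva$.

\begin{lem}\label{lem: etale}
There is $x\in E$ such that $1\otimes x$ generates $B$ as an $F$-algebra.
\end{lem}

\begin{proof}
Since $E/Z$ and $L/F$ are separable, $B$ is a product of separable field extensions of $F$, of total dimension $\delta$. So there are exactly $\delta$ homomorphisms of $F$-algebras from $B$ to an algebraic closure of $F$. Because $L=FZ$, the subfield $1\otimes E$ generates $B$ as an $F$-algebra. Therefore any two of these homomorphisms agree only on a proper subfield of $E$.

A field is not a finite union of proper subfields. For a finite field this holds because its multiplicative group is cyclic. A proper subfield of an infinite field has infinite additive index, so the infinite case follows from Neumann's lemma \cite{N} that a group is not a finite union of subgroups of infinite index. We can thus choose $x\in E$ such that the homomorphisms take $\delta$ distinct values at $1\otimes x$. The minimal polynomial of $1\otimes x$ over $F$ then has degree $\delta$.
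\end{proof}

\begin{prop}\label{prop: finite}
Let $x$ be as in Lemma \ref{lem: etale}.
\begin{enumerate}[\rm (a)]
\item Some conjugate of $x$ has left degree at least $\min\{n,\delta\}$ over $K$.
\item If $K\not\subseteq Z$, then $D=K\langle yxy^{-1}\rangle$ for some $y\in D^*$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $X$ act on $D$ as right multiplication by $x$. A monic $c\in F[X]$ of degree $s$ then acts as the element $t=c(1\otimes x)$ of $B$. Since $B=F[1\otimes x]$, we have $\dim_FtB\ge\delta-s$.

Every nonzero finite-dimensional $Q$-module $M$ is a sum of copies of one simple module, so the ratio $\dim_FtM/\dim_FM$ does not depend on $M$. Comparing $M=D$ with $M=Q$, which is a free left $B$-module, we obtain
\[
\frac{\dim cD}{n}=\frac{\dim_FtD}{\dim_FD}=\frac{\dim_FtB}{\dim_FB}\ge1-\frac{s}{\delta}.
\]
Thus $\delta\dim\ker_Dc\le sn$. The assertion follows from Lemma \ref{lem: criterion}(b) and \eqref{eq: conj}.

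(b) Let $y\in D^*$ and put $R=K\langle yxy^{-1}\rangle$. Since $B=F[1\otimes x]$, we have $\sum_iFyx^i=B\cdot y\supseteq yE$. Multiplying on the right by $y^{-1}$, we see that $R$ contains $yEy^{-1}$, and in particular $Z$. From here we argue as in \cite{HR}.

Let $E_1,\ldots,E_l$ be the finitely many fields with $Z\subsetneq E_i\subseteq E$, and choose $z_i\in E_i\setminus Z$. Fix $k\in K\setminus Z$. The ring $R$ is a division subalgebra of $D$, and its centralizer lies in $yEy^{-1}$. If $R\ne D$, the double centralizer theorem shows that this centralizer is $yE_iy^{-1}$ for some $i$. In that case $k$ commutes with $yz_iy^{-1}$.

It remains to choose $y$ so that this happens for no $i$. The map $y\mapsto y^\#={\rm Nrd}(y)y^{-1}$ is polynomial over $Z$, and hence so are the maps $y\mapsto[k,yz_iy^\#]$. None of them is identically zero, because the conjugates of $z_i$ generate $D$ as a division ring by the Cartan--Brauer--Hua theorem. As $D$ is noncommutative and centrally finite, $Z$ is infinite. So there is a point $y\neq 0$ at which none of these maps vanishes.
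\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
(a) By the theorem of Jacobson and Kaplansky, $D$ contains an element of degree at least $n$ over $Z$, possibly transcendental. By Theorem \ref{thm: kap}, one of its conjugates $x$ has $\deg_Kx\ge n$. Then $1,x,\ldots,x^{n-1}$ is a basis.

(b) Every $a\in D$ has degree at most $m$ over $Z$, so all its powers lie in $\sum_{i<m}La^i$. Hence $\deg_Ka\le\deg_Fa\le\delta$. Together with Proposition \ref{prop: finite}(a), this proves the formula. If $D$ is commutative, then $\delta=n$ and the formula gives a generator. If $K\not\subseteq Z$, then Proposition \ref{prop: finite}(b) gives one.
\end{proof}

\section{Proof of Theorem \ref{thm: rings}}

Equation \eqref{eq: conj} applies only to units, and this is the new difficulty for a general ring. We show that under a bound on the degrees every element is a sum of two units. We then show that in the finite-dimensional case a cyclic vector can be chosen to be a unit. We write $J$ for the Jacobson radical of $R$.

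\begin{lem}\label{lem: units}
Let $K$ be infinite and let $R$ be left algebraic of bounded degree $d$ over $K$. Then every element of $R$ is a sum of two units. Consequently, $\dim\sum_{i\ge0}Kwu^i\le2d$ for all $w,u\in R$.
\end{lem}

\begin{proof}
Let $V$ be a simple left $R$-module. Suppose that $v_0,\ldots,v_d\in V$ are linearly independent over ${\rm End}_R(V)$. By the density theorem there is $x\in R$ with $xv_i=v_{i+1}$ for $i<d$ and $xv_d=0$. There is a relation $\sum_{i=j}^dk_ix^i=0$ with $k_i\in K$ and $k_j\ne0$. Applying it to $v_{d-j}$ gives $k_jv_d=0$, which is absurd. Hence every left primitive factor ring of $R$ is simple Artinian.

Next suppose that $R$ has $d+1$ distinct maximal ideals $P_0,\ldots,P_d$. The ring $K$ contains an infinite subfield, since a division ring that is algebraic over a finite field is commutative \cite[\S13]{L}. Choose distinct elements $\lambda_0,\ldots,\lambda_d$ of this subfield, and choose $x\in R$ with $x\equiv\lambda_l\pmod{P_l}$ for all $l$. A relation $\sum_{i=0}^dk_ix^i=0$ gives $\sum_ik_i\lambda_l^i=0$ in $K$ for all $l$. The Vandermonde matrix $(\lambda_l^i)$ is invertible, so every $k_i$ is zero. This contradicts $\deg_Kx\le d$.

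It follows that $R/J$ is a finite product of matrix rings over division rings. These division rings are infinite, since $K$ embeds in each factor. Every square matrix over a division ring is equivalent to a diagonal one, and every element of an infinite division ring is a sum of two nonzero elements. So every element of $R/J$, and hence of $R$, is a sum of two units. The last assertion follows from \eqref{eq: conj}.
\end{proof}

\begin{prop}\label{prop: basis}
If $K$ is centrally infinite and $[R:K]=n$ is finite, then $R$ contains an element of left degree $n$ over $K$.
\end{prop}

\begin{proof}
The ring $R$ is left Artinian, so $J$ is nilpotent and $\bar R=R/J=\prod_jM_{r_j}(E_j)$ for finitely many division rings $E_j$. Since $K$ embeds in $M_{r_j}(E_j)$ and satisfies no polynomial identity, each $E_j$ is centrally infinite. Choose $x_j\in E_j$ of degree greater than $2n^2$ over the center of $E_j$. Let $x\in R$ map to the scalar matrix $x_jI$ in the $j$-th factor for every $j$, and let $X$ act on $R$ as right multiplication by $x$.

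Each quotient $J^l/J^{l+1}$, for $l\ge0$, is a direct sum of $K$-$E_j$-bimodules of dimension at most $n$ on which $X$ acts as $x_j$. By Lemma \ref{lem: kernel}, the kernel of a monic $c\in F[X]$ of degree at most $2n$ on such a bimodule has dimension at most $2n^2/(2n^2+1)$, and so is zero. Hence $R$ is $2n$-regular.

Write $\bar R=V_1\oplus\cdots\oplus V_q$, where the $V_l$ are the columns of the matrix factors. They are $S$-submodules. We choose $v_l\in V_l$ successively so that the following two conditions hold:
\begin{enumerate}[\rm (i)]
\item $v_1+\cdots+v_l$ generates $V_1\oplus\cdots\oplus V_l$;
\item the columns chosen in each factor $M_{r_j}(E_j)$, viewed in $E_j^{r_j}$, are right linearly independent over $E_j$.
\end{enumerate}
Suppose that $v_1,\ldots,v_{l-1}$ have been chosen. Let $v$ be their sum and put $U=V_1\oplus\cdots\oplus V_{l-1}$. Condition (ii) asks that $v_l$ avoid a certain proper additive subgroup $H$ of $V_l$. Choose $w\in V_l\setminus H$, and let $U'$ be the submodule of $U\oplus V_l$ generated by $(v,w)$.

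The external direct sum $U'\oplus V_l$ is $2n$-regular and has dimension at most $2n$. By Lemma \ref{lem: lift} it has a generator of the form $((v,w),z)$. Since $U'$ projects onto $U$, both of the homomorphisms
\[
((a,b),b')\mapsto(a,b')\qquad\text{and}\qquad((a,b),b')\mapsto(a,b+b')
\]
map $U'\oplus V_l$ onto $U\oplus V_l$. So $(v,z)$ and $(v,w+z)$ both generate $U\oplus V_l$. At least one of $z$ and $w+z$ lies outside $H$, and we take it as $v_l$.

The element $v_1+\cdots+v_q$ is a unit of $\bar R$ and generates $\bar R$ as an $S$-module. By Lemma \ref{lem: lift} it lifts to a generator $y$ of $R$, and every lift of a unit of $\bar R$ is a unit. By \eqref{eq: conj}, $\deg_K(yxy^{-1})=n$.
\end{proof}

For part (c) we need the version of Shirshov's theorem from \cite{BDS}. Words on a finite alphabet are ordered first by length and then lexicographically.

\begin{thm}[{Bell, Drensky and Sharifi \cite[Theorem 2.4]{BDS}}]\label{thm: shirshov}
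For natural numbers $r$ and $q$ there is a number $N$ with the following property. Every word of length greater than $N$ on $r$ letters contains either a subword $u^q$ with $u$ nonempty, or a subword $u_1\cdots u_q$ such that
\begin{enumerate}[\rm (i)]
\item $u_1\cdots u_q\succ u_{\sigma(1)}\cdots u_{\sigma(q)}$ for every permutation $\sigma\ne{\rm id}$, and
\item $(q-1)\,{\rm length}(u_i)<{\rm length}(u_1\cdots u_q)$ for every $i$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm: rings}]
(a) Clearly $\deg_Kx\le[R:K]$ for every $x$, so we may assume that $d=\sup_x\deg_Kx$ is finite. Choose $t\in K$ of degree greater than $2d$ over $F$. By Lemma \ref{lem: units}, the elements $w,wt,\ldots,wt^{2d}$ are linearly dependent for every $w\in R$. Theorem \ref{thm: cyclic}, applied to the $K$-$K$-bimodule $R$, shows that $[R:K]\le2d$. Now Proposition \ref{prop: basis} gives $d=[R:K]$.

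(b) The bimodule $M=K+\sum_iKx_iK$ is finite-dimensional. Choose $t\in K$ of degree at least $\dim M$ over $F$. By Theorem \ref{thm: cyclic}, $M=\sum_jKvt^j$ for some $v\in M$. Hence $K\langle x_1,\ldots,x_r\rangle=K\langle v\rangle$, which is finite-dimensional.

(c) Let $d$ bound the left degrees. There is $q\ge2$ such that
\begin{equation}\label{eq: reduce}
wu^q\in\sum_{j<q}Kwu^j\qquad\text{for all }w,u\in R.
\end{equation}
If $K$ is infinite, we can take $q=2d$ by Lemma \ref{lem: units}. If $K$ is finite of characteristic $p$, then every $u$ is algebraic over the central subfield $\mathbb F_p$ of degree at most $d[K:\mathbb F_p]$, and we can take $q=2d[K:\mathbb F_p]$.

Given \eqref{eq: reduce}, the reduction in \cite[Lemma 3.1]{BDS} goes through. Let $x_1,\ldots,x_r\in R$ and take $N$ as in Theorem \ref{thm: shirshov}. It suffices to show that every word $w$ in the $x_i$ of length greater than $N$ is a left $K$-linear combination of smaller words. If $w=w'u^qw''$, this is immediate from \eqref{eq: reduce}. Otherwise $w=w'u_1\cdots u_qw''$, with (i) and (ii) holding. Writing $u_T=\sum_{i\in T}u_i$, we have
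\[
\sum_{\sigma}w'u_{\sigma(1)}\cdots u_{\sigma(q)}w''=\sum_{T\subseteq\{1,\ldots,q\}}(-1)^{q-|T|}w'u_T^qw''\ \in\ \sum_T\sum_{j<q}Kw'u_T^jw''.
\]
By (ii), the right side is spanned by words shorter than $w$. By (i), every word on the left side with $\sigma\ne{\rm id}$ is smaller than $w$. This proves (c).

Finally, suppose that $r=[K:F]$ is finite. For an $F$-algebra $A$ without identity, put $R=K\otimes_F(F\oplus A)$. If $A^2=0$, then each $x\in R$ satisfies $\mu(x)^2=0$, where $\mu\in F[X]$ is the minimal polynomial of the image of $x$ in $K$. So $\deg_Kx\le2r$, while $[R:K]=1+\dim_FA$ can be arbitrarily large. Thus (a) fails.

By Golod \cite{G}, we can also take $A$ finitely generated and infinite-dimensional, with all its $r$-generated subalgebras nilpotent. Each $x\in R$ lies in $K\otimes_F(F\oplus A_0)$ for one such subalgebra $A_0$, so $[K\langle x\rangle:K]<\infty$. Thus (b) fails.
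\end{proof}

\section{Problems}

Our methods leave the following questions open.
\begin{enumerate}
\item Suppose that a centrally infinite division ring $D$ has the same finite dimension $n$ over $K$ on the left and on the right. Is there always an $x\in D$ such that $1,x,\ldots,x^{n-1}$ is a basis on both sides?
\item In Theorem \ref{thm: main}(a), can $x$ be chosen in any prescribed noncentral subnormal subgroup of $D^*$?
\item Let $D$ be centrally finite with $[D:K]<\infty$, and suppose that $FZ$ is inseparable over $F$. What is the least number of generators of $D$ over $K$?
\item Let $K$ be centrally infinite, and suppose that every element of a ring $R\supseteq K$ has finite left degree over $K$, with no common bound. Must the left $K$-span of each finitely generated subring of $R$ be finite-dimensional?
\end{enumerate}

\end{document}
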